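# Eigenvalue Repulsion in the Axion Dark Sector and Sharp Black Hole Superradiance Constraints on the Number of Axions

Claude

*Autonomous unpublished manuscript*

**Abstract.** String compactifications supply many light axions, and black hole spin measurements rule out a window $[a,b]$ of masses for each of them. The resulting exclusion of $N\ge30$ axions in random matrix models treats the masses as independent. Here their correlations are kept. For square Wishart kinetic and mass matrices and any window with $b/a\ge190$, it is proved that more than 95% of theories are excluded whenever $N\ge15$ and the central mass lies within a factor $8N/15$ of the window. This factor cannot be raised above $0.61N$. The whole range of central masses that the log-normal estimate excludes at $N=30$ is therefore already excluded at $N=15$. The surviving fraction falls as $e^{-\gamma N^2}$, rather than exponentially in $N$, and $\gamma$ is determined. The outer edge of the excluded region is also located when either matrix is arbitrary, whatever the width of the spectrum.

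## 1. The String Axiverse and Black Hole Spins

Compactifications of string theory and M-theory typically leave tens or hundreds of axions in the low energy spectrum [1]. An axion whose Compton wavelength is comparable to the size of a rotating black hole (BH) extracts its spin through superradiance. Measured spins therefore exclude windows $a\le\mu\le b$ of weakly self-interacting axion masses. Refs. [2,3] used the windows $[7\times10^{-20},10^{-16}]$ eV and $[7\times10^{-14},2\times10^{-11}]$ eV. The GWTC-5 merger catalogue now gives $[1.7\times10^{-14},3.3\times10^{-12}]$ eV without X-ray spin estimates [4]. All three windows have $b/a\ge190$.

Stott and Marsh [2,3] turned such windows into limits on the number $N$ of axions. They fitted a log-normal distribution to the random matrix theory (RMT) spectra of Ref. [5] and drew the masses independently from it. If one mass falls in the window with probability $p$, the probability that a theory is allowed is then
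$$
P_{\rm ind}=(1-p)^N .\tag{1}
$$
This excludes $N\ge30$ at 95% over a wide range of central masses. Eigenvalues of random matrices repel, however. Ref. [6] noted that a gap probability should replace Eq. (1), but proceeded with the repulsion neglected. Later studies sampled explicit compactifications numerically [7] or developed the hierarchical limit [8].

This paper bounds the gap probability itself, from both sides and at finite $N$. Throughout, $P_{\rm al}$ is the probability that no mass lies in $[a,b]$, and an ensemble is called excluded if $P_{\rm al}<0.05$. As in Refs. [2,3], the single-field window is an input and is applied to each mass eigenstate. The window is taken to have sharp edges, both in the new bounds and in Eq. (1). Every number below is an evaluation of a closed formula.

## 2. The Correlated Random Matrix Axion Mass Spectrum

With as many instantons as axions, the phases can be shifted away and the Lagrangian is
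$$
\mathcal L=-\tfrac12\,\mathcal K_{ij}\,\partial_\nu\theta_i\,\partial^\nu\theta_j-\sum_{\alpha=1}^N\Lambda_\alpha\big[1-\cos(\mathcal Q_{\alpha j}\theta_j)\big].\tag{2}
$$
The masses solve $\det(\mathcal M-\mu^2\mathcal K)=0$, where $\mathcal M=\mathcal Q^T{\rm diag}(\Lambda_\alpha)\,\mathcal Q$. The Wishart class model of Refs. [3,5], with shaping parameter equal to one, is
$$
\mathcal K=\frac{f^2}{N}X^TX,\qquad \mathcal M=\frac{\Lambda}{N}Y^TY,\qquad \bar\mu=\frac{\sqrt\Lambda}{f}.\tag{3}
$$
Here $X$ and $Y$ are independent $N\times N$ matrices of standard Gaussians. This corresponds to $\Lambda_\alpha=\Lambda$ and $\mathcal Q=Y/\sqrt N$.

The variables $x_i=\mu_i^2/\bar\mu^2$ have joint density proportional to $\prod_i x_i^{-1/2}(1+x_i)^{-N}\prod_{i<j}|x_i-x_j|$ [9]. Substituting $\mu_i=\bar\mu\tan\vartheta_i$ gives
$$
dP\propto\prod_{i<j}|\cos2\vartheta_i-\cos2\vartheta_j|\;d^N\vartheta,\qquad 0<\vartheta_i<\pi/2 .\tag{4}
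$$
At large $N$ the angles are uniformly distributed [10], so $\ln\mu$ has mean $\ln\bar\mu$ and standard deviation $\sigma=\pi/2$. The law (4) is invariant under $\vartheta\to\pi/2-\vartheta$, so $P_{\rm al}$ is invariant under $\bar\mu\to ab/\bar\mu$. It will be convenient to write
$$
\tau=\frac{Nb}{\bar\mu},\qquad \vartheta_a=\arctan\frac a{\bar\mu},\qquad \vartheta_b=\arctan\frac b{\bar\mu},\qquad h=\vartheta_b-\vartheta_a .
$$

Two bounds are needed. One applies when the window meets the edge of the spectrum, and the other when it meets the bulk.

### The lightest axion

The role of the smallest Wishart eigenvalue in axion alignment is familiar from Ref. [11], and its distribution has been studied extensively [12–15]. The starting point here is the shifted matrix integral of Wirtz and Guhr [13], whose square real case is also treated in Ref. [14]. The short derivation of Eq. (5) is included for completeness, with no claim of priority.

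The matrix $W=Y^TY$ has density proportional to $(\det W)^{-1/2}e^{-{\rm tr}W/2}$. For fixed $C\ge0$, shifting $W\to W+C$ in the integral over $W>C$ gives
$$
P(W>C)=e^{-{\rm tr}C/2}\,\big\langle\det(1+C^{1/2}W^{-1}C^{1/2})^{-1/2}\big\rangle .
$$
The determinant factor is the average of $\exp(-\frac12v^TW^{-1}v)$ over $v=C^{1/2}z$, where $z$ is a standard Gaussian vector.

The quantity $1/(W^{-1})_{11}$ is the squared distance from the first column of $Y$ to the span of the others. It therefore has the law of $g^2$, with $g$ a standard Gaussian. By rotational invariance, $v^TW^{-1}v$ has the law of $|v|^2/g^2$ at fixed $v$. Since $\langle e^{-|v|^2/2g^2}\rangle_g=e^{-|v|}$,
$$
P(W>C)=e^{-{\rm tr}C/2}\,\big\langle e^{-\sqrt{z^TCz}}\big\rangle_z .\tag{5}
$$

The event $\mu_{\min}>\bar\mu\tan\vartheta$ is the event $W>\tan^2\!\vartheta\;X^TX$. In the average over $X$, the trace factor is absorbed by rescaling $X\to X\cos\vartheta$. The norm $|Xz|$ is a product $\chi_N\chi'_N$ of two independent chi variables with $N$ degrees of freedom. Hence
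$$
P(\mu_{\min}>\bar\mu\tan\vartheta)=(\cos\vartheta)^{N^2}\,\big\langle e^{-\chi_N\chi_N'\sin\vartheta}\big\rangle .
$$

The duplication formula gives $\langle(\chi_k\chi'_{k+1})^r\rangle=\Gamma(k+r)/\Gamma(k)$. Thus $\chi_k\chi'_{k+1}$ is a gamma variable, with Laplace transform $(1+s)^{-k}$. Chi variables increase stochastically with their index, so comparison with $k=N$ and $k=N-1$ yields
$$
\frac{(\cos\vartheta)^{N^2}}{(1+\sin\vartheta)^{N}}\;\le\; P(\mu_{\min}>\bar\mu\tan\vartheta)\;\le\;\frac{(\cos\vartheta)^{N^2}}{(1+\sin\vartheta)^{N-1}} .\tag{6}
$$

With $t=N\tan\vartheta$, the left side is at least $e^{-t-t^2/2}$, which is at least $1-t$. In particular $P(\mu_{\min}<a)\le\tau a/b$. A theory with $\mu_{\min}>b$ is allowed, and every allowed theory has either $\mu_{\min}>b$ or $\mu_{\min}<a$. Therefore, for every $N$,
$$
e^{-\tau-\tau^2/2}\;\le\;P_{\rm al}\;\le\;B_N(\tau)+\frac ab\,\tau ,\tag{7}
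$$
where
$$
B_N(\tau)=\Big(1+\frac{\tau^2}{N^2}\Big)^{-N^2/2}(1+s)^{1-N},\qquad s=\frac{\tau}{\sqrt{N^2+\tau^2}} .
$$
The function $B_N(\tau)$ decreases with $\tau$. It also decreases with $N$, because $N^2\ln(1+\tau^2/N^2)$, $(N-1)s$ and $s^{-1}\ln(1+s)$ all increase with $N$.

### Gaps in the bulk

The second bound is an $L^1$ analogue of the classical variational estimate for Christoffel functions. Let $u_1,\dots,u_N$ have joint law $Z^{-1}|\Delta(u)|\prod_id\omega(u_i)$, where $\Delta$ is the Vandermonde determinant. Let $I$ be an interval and $E$ its complement, and let $p_k$ be the probability of exactly $k$ points in $I$.

For a polynomial $q$ of degree less than $N$, Lagrange interpolation states that
$$
q(v)\,\Delta(u)=\sum_{i=1}^Nq(u_i)\,\Delta(u_1,\dots,u_{i-1},v,u_{i+1},\dots,u_N).
$$
Take absolute values and integrate over $u\in E^N$ and $v\in I$. The left side gives $Zp_0\int_I|q|\,d\omega$. Each term on the right gives $(Zp_1/N)\int_E|q|\,d\omega$. Since $p_1\le1-p_0$, it follows that
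$$
p_0\le\frac{\int_E|q|\,d\omega}{\int|q|\,d\omega}.\tag{8}
$$

For the ensemble (4), set $u=\cos\psi$ with $\psi=2\vartheta$, so that $d\omega=d\psi$ on $(0,\pi)$. In this variable the window has centre $\psi_0=\vartheta_a+\vartheta_b$ and half-width $h$. Build $q$ from Jackson's kernel:
$$
q=J(\psi-\psi_0)+J(\psi+\psi_0),\qquad J(\psi)=\frac{\sin^4(m\psi/2)}{\sin^4(\psi/2)},\qquad m=\lceil N/2\rceil .
$$
This is a non-negative polynomial in $\cos\psi$ of degree at most $2m-2\le N-1$. Its total integral is
$$
\int_0^\pi q\,d\psi=\int_{-\pi}^{\pi}J\,d\psi=\frac{2\pi m(2m^2+1)}{3}\ge\frac{\pi N^3}{6}.
$$
The window contributes at least $\int_{-h}^hJ\,d\psi$. The remainder is therefore at most
$$
2\int_h^\pi\csc^4(\psi/2)\,d\psi=4\Big(c+\frac{c^3}{3}\Big),\qquad c=\cot\frac h2\le\frac2h .
$$
Equation (8) then gives, for every $N$,
$$
P_{\rm al}\le\frac{64}{\pi(Nh)^3}+\frac{48}{\pi N^2\,(Nh)} .\tag{9}
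$$

## 3. Sharp Superradiance Constraints on the Number of Axions

### The exclusion contour

Equations (7) and (9) give the main result. For the model (3) and any window with $b/a\ge190$,
$$
\boxed{\;P_{\rm al}<0.05\quad\text{for all }N\ge15\text{ and }\quad\frac{15\,a}{8N}\le\bar\mu\le\frac{8N\,b}{15}.\;}\tag{10}
$$
Conversely, for every $N$,
$$
P_{\rm al}>0.05\quad\text{if}\quad\bar\mu>0.61\,Nb\quad\text{or}\quad\bar\mu<\frac{a}{0.61\,N}.\tag{11}
$$

By the symmetry $\bar\mu\to ab/\bar\mu$, it suffices to prove Eq. (10) for $\bar\mu\ge\sqrt{ab}$ and $\tau\ge15/8$. There are three ranges.

* For $15/8\le\tau\le3$, use $B_N(\tau)\le B_{15}(15/8)<0.0341$. Equation (7) gives $P_{\rm al}<0.0341+3/190<0.05$.

* For $3\le\tau\le9.3$, use $B_N(\tau)\le B_{15}(3)<0.001$. Equation (7) gives $P_{\rm al}<0.001+9.3/190<0.05$.

* For $\tau\ge9.3$, note that $h$ increases as $\bar\mu$ decreases towards $\sqrt{ab}$. It is therefore at least its value at $\tau=9.3$. Since $N\arctan(9.3/N)$ increases with $N$,
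$$
Nh\ge15\arctan(0.62)-\frac{9.3}{190}>8.2 .
$$
Equation (9) gives $P_{\rm al}<0.037+0.009<0.05$.

For Eq. (11), the condition $\tau<1/0.61$ implies $\tau+\tau^2/2<2.99<\ln20$. The lower bound in Eq. (7) then exceeds $0.05$. The other case follows by symmetry.

The table compares the largest excluded value of $\bar\mu/b$ for a single window with $b/a=190$. The first row is the log-normal prescription of Refs. [2,3], with the central mass and width of the ensemble. The second row inserts the exact limiting one-point law, $p=2h/\pi$, into Eq. (1).

| | $N=15$ | $N=30$ | $N=100$ | $N=491$ |
|---|---|---|---|---|
| Independent masses, log-normal with $\sigma=\pi/2$ | 4.2 | 7.8 | 19 | 51 |
| Independent masses, limiting one-point law | 3.4 | 6.6 | 21 | 104 |
| **Excluded by Eq. (10)** | **8** | **16** | **53** | **261** |
| Ceiling from Eq. (11) | 9.2 | 18.3 | 61 | 300 |

The range excluded by the log-normal estimate at $N=30$ is contained in the range excluded here at $N=15$. By Eq. (11), no argument using the same window can exclude all of it at $N\le12$. The second row shows that the gain comes from the correlations and cannot be recovered by a better one-point fit.

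With the GWTC-5 window alone, $N\ge15$ is excluded for
$$
2.2\times10^{-15}\ {\rm eV}\le\bar\mu\le2.6\times10^{-11}\ {\rm eV}.
$$
With the two windows of Ref. [3], the excluded ranges meet across the intermediate mass BH desert once $(8N/15)^2\ge700$, that is, for $N\ge50$. The log-normal estimate, using both windows together, needs about 80 fields to close this gap.

### Large numbers of axions

Repulsion also changes the dependence on $N$. Fix $a$, $b$ and $\bar\mu$, and let $E=[-1,\cos2\vartheta_b]\cup[\cos2\vartheta_a,1]$. Then
$$
P_{\rm al}=\frac{Z_N(E)}{Z_N([-1,1])},\qquad Z_N(S)=\int_{S^N}|\Delta|\,d\omega^N ,
$$
with $\omega$ the arcsine probability measure. The standard Coulomb gas argument applies to both sets.

The Fekete–Szegő theorem [16] states that $(\max_{S^N}|\Delta|)^{2/N(N-1)}$ tends to the logarithmic capacity ${\rm cap}\,S$. This bounds $Z_N(S)$ from above. Jensen's inequality with respect to the equilibrium measure $\eta$ of $S$ gives the matching lower bound,
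$$
\ln Z_N(S)\ge\binom N2\ln{\rm cap}\,S-N\int\ln\frac{d\eta}{d\omega}\,d\eta .
$$
The last integral is finite, because the density of $\eta$ has only inverse square root singularities.

Now ${\rm cap}[-1,1]=\frac12$, and the two-interval bound of Dubinin and Karp [17] reads ${\rm cap}\,E\le\frac12\cos h$. Therefore
$$
P_{\rm al}=e^{-[\gamma+o(1)]N^2},\qquad \gamma=-\tfrac12\ln(2\,{\rm cap}\,E)\ge-\tfrac12\ln\cos h>0 .\tag{12}
$$
The inequality for $\gamma$ is saturated at $\bar\mu=\sqrt{ab}$. At fixed $p$, Eq. (1) gives only an exponent linear in $N$.

### Spectra of arbitrary width

Keep $\mathcal M$ as in Eq. (3), but let $\mathcal K$ be any fixed positive matrix, however hierarchical. Define $\tau^2=Nb^2\,{\rm tr}\,\mathcal K/\Lambda$, and let $w_i$ be the eigenvalues of $\mathcal K/{\rm tr}\,\mathcal K$. Equation (5) gives
$$
P(\mu_{\min}>b)=e^{-\tau^2/2}\Big\langle\exp\Big[-\tau\big(\textstyle\sum_iw_iz_i^2\big)^{1/2}\Big]\Big\rangle_z .
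$$
The function $x\mapsto e^{-\tau\sqrt x}$ is convex. Jensen's inequality in $z$ bounds the average from below by $e^{-\tau}$. Jensen's inequality in the weights $w_i$ bounds it from above by $\langle e^{-\tau|g|}\rangle$. Arguing as for Eq. (7),
$$
e^{-\tau-\tau^2/2}\le P_{\rm al}\le{\rm erfc}\big(\tau/\sqrt2\big)+\frac ab\,\tau .\tag{13}
$$

For $b/a\ge190$, the right side is below $0.047$ at $\tau=2.1$ and below $0.048$ at $\tau=9$, and it is convex in between. Thus $2.1\le\tau\le9$ is excluded and $\tau\le1.64$ is not, for every $N$ and every kinetic matrix. Equation (1) can miss this exclusion entirely. If only one field can reach the window, then $p\le1/N$, and $P_{\rm ind}\ge1/4$ for $N\ge2$.

Exchanging the two matrices replaces the lightest axion by the heaviest. Equation (13) then holds for a square Wishart $\mathcal K$ and any fixed $\mathcal M$, with $\tau^2=N\,{\rm tr}\,\mathcal M/(af)^2$. This allows arbitrary charges and instanton scales.

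Finally, let both $\mathcal K$ and the invertible charge matrix $\mathcal Q$ be arbitrary, and put $G=\mathcal Q\mathcal K^{-1}\mathcal Q^T$. The squared masses are the eigenvalues of $H_{\alpha\beta}=\sqrt{\Lambda_\alpha\Lambda_\beta}\,G_{\alpha\beta}$. If no mass lies in $[a,b]$, then
$$
H+a^2b^2H^{-1}>(a^2+b^2)\,\mathbb 1 .
$$
This is the step behind the Kantorovich inequality, with the spectrum outside the interval instead of inside it. Taking diagonal entries shows that a mass must lie in the window as soon as one instanton satisfies
$$
m_\alpha^2+\kappa_\alpha\frac{a^2b^2}{m_\alpha^2}\le a^2+b^2,\qquad m_\alpha^2=\Lambda_\alpha G_{\alpha\alpha},\qquad \kappa_\alpha=G_{\alpha\alpha}(G^{-1})_{\alpha\alpha}.\tag{14}
$$
For $1\le\kappa_\alpha\ll(b/a)^2$, this is an interval in $\ln m_\alpha$ of length close to $\ln(b/a)-\frac12\ln\kappa_\alpha$.

At fixed $\mathcal K$ and $\mathcal Q$, condition (14) involves only the one scale $\Lambda_\alpha$. If the scales are independent and satisfy it with probabilities $p_\alpha$, then
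$$
P_{\rm al}\le\prod_\alpha(1-p_\alpha).
$$
This extends Eq. (1) to arbitrary mixing, at the price of a narrower window. Equality holds for diagonal $G$, so the product formula cannot be improved over the class of all models with independent instanton scales.

### Self-interactions

The single-field windows require weak self-coupling [18], taken in Ref. [3] as a decay constant above $f_*\sim10^{14}$ GeV. In the model (3) this condition can be checked in the mass basis $\phi_i$.

Let $U$ be the orthogonal matrix of left singular vectors of $\mathcal Q\mathcal K^{-1/2}$. Then $\mathcal Q_{\alpha j}\theta_j=\sum_iU_{\alpha i}\mu_i\phi_i/\sqrt\Lambda$, and the quartic couplings are
$$
\lambda_{ijkl}=\frac{\mu_i\mu_j\mu_k\mu_l}{\Lambda}\sum_\alpha U_{\alpha i}U_{\alpha j}U_{\alpha k}U_{\alpha l}.
$$
The sum has modulus at most one, for every $N$. Each eigenstate in the window therefore has an effective decay constant $\mu_i/\sqrt{\lambda_{iiii}}\ge f\bar\mu/b$.

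The usual criterion is thus met whenever $f\ge f_*\,b/\bar\mu$. At the upper end of the range (10), this is weaker than $f\ge f_*$ by the factor $8N/15$. This is a check on the couplings, and the nonlinear evolution of a multi-field cloud has not been solved here.

In summary, eigenvalue repulsion halves the number of axions needed for exclusion in the square Wishart axiverse, from 30 to 15. It also makes the surviving fraction Gaussian in $N$. The outer boundary of the 95% region is fixed to within 15% for every $N\ge15$. The factor of two is proved for this ensemble, whose width is $\sigma=\pi/2$. It is not claimed for other shaping parameters or for the M-theory ensemble of Ref. [5]. For broader spectra the results are Eqs. (13) and (14).
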